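\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\op}[1]{\textup{\texttt{#1}}}
\newcommand{\Time}{\mathbb{T}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\fO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\cent}{cent}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\topthree}{top}

\title{Link-Cut Trees Are Universally Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic graph data structure is \emph{universally optimal} if, on every graph,
it is as fast as the best data structure designed for that graph alone, up to a
constant factor. Berendsohn [2026] introduced this notion, attained it for a
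decremental problem in the comparison model, and suggested a version for
fully-dynamic problems, in which one fixes the \emph{host graph} of all edges
that may ever be inserted.

We prove that the splay-based link-cut trees of Sleator and Tarjan, with the
usual path additions and path sums, are universally optimal in this sense. The
data structure needs no modification and no knowledge of the host. On a host
$G$, it performs $m$ operations in $\fO(m\log(2\min\{m,\beta\}))$ time, where
$\beta$ is the size of a largest subcubic tree in $G$. For every $G$ and $m$, we
give a matching lower bound in the cell-probe model, valid also for Las Vegas
data structures.

Link-cut trees remain optimal when the competitor also knows how often each
vertex is accessed. For every host and all positive access counts, the optimal
time is the largest cost of a weighted centroid tree on a spanning forest of the
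host. The proof has three parts: an access lemma that charges only for
bounded-degree subtrees, a rank bound for intersections of root paths, and a
construction of one spanning forest that is as hard as the whole host.
\end{abstract}

\section{Introduction}

The subject of this paper is the \textsc{Dynamic Trees} problem of Sleator and
Tarjan~\cite{ST83,ST85}. We maintain a rooted forest on $n$ vertices. Each vertex
holds an integer \emph{value}, initially zero. The \emph{root path} of $v$
consists of $v$ and its ancestors. The operations are:
\begin{itemize}\itemsep0pt
\item $\op{link}(v,u)$ makes the root $v$ a child of a vertex $u$ of another tree;
\item $\op{cut}(v)$ detaches $v$ from its parent, and $\op{evert}(v)$ makes $v$
the root of its tree;
\item $\op{root}(v)$, $\op{value}(v)$ and $\op{path-min}(v)$ return the root
above $v$, the value of $v$, and a vertex of least value on the root path of $v$;
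\item $\op{path-add}(v,\Delta)$ adds $\Delta$ to all values on the root path of $v$;
\item $\op{path-sum}(v)$ returns the sum of the values on the root path of $v$.
\end{itemize}
With \op{evert}, the path operations apply to paths between any two vertices.

\emph{Link-cut trees}~\cite{ST85} support all of this in $\fO(\log n)$ amortized
time per operation. P\u{a}tra\c{s}cu and Demaine~\cite{PD06} proved that this is
best possible in the worst case. In applications such as network flows and
spanning trees, however, the forest is always a subgraph of one input graph, and
some graphs are easy. If all edges come from a star, constant time suffices. We
ask what the optimal time is on a \emph{given} graph, and whether one data
structure achieves it on all graphs at once.

\paragraph{Universal optimality for fully-dynamic problems.}
Haeupler, Hlad\'ik, Rozho\v{n}, Tarjan and T\v{e}tek~\cite{HHRTT24} answered such
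a question for Dijkstra's algorithm. Berendsohn~\cite{Ber26} carried the notion
over to data structures and designed a universally optimal one for tree minima
under edge deletions. Berendsohn and Soko{\l}owski~\cite{BS26} treated
decremental tree sums in the group model. For fully-dynamic problems,
\cite{Ber26} proposes a definition but gives no result. We adopt that definition.

A graph $G$ is a \emph{host} of an operation sequence if the forest is a subgraph
of $G$ throughout. For a data structure $X$, let $\Time(X,G,m)$ be its worst-case
total time over all sequences of $m$ operations with host $G$, starting from the
forest without edges. If $X$ is randomized, it must always answer correctly, and
we take expected time. We say that $X$ is \emph{universally optimal} if
$\Time(X,G,m)=\fO(\Time(X',G,m))$ for all $G$, $m$ and $X'$, with an absolute
constant. The competitor $X'$ may be built for $G$ and $m$, and it is charged only
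for memory accesses.

Let $\LC$ denote link-cut trees. Let $\beta(G)$ be the largest number of vertices
of a tree of maximum degree at most three that is a subgraph of $G$.

\begin{theorem}\label{thm:main}
Link-cut trees are universally optimal. For every graph $G$ and every $m\ge1$,
both $\Time(\LC,G,m)$ and the optimal cell-probe time are
\[ \Theta\bigl(m\log(2\min\{m,\beta(G)\})\bigr). \]
\end{theorem}

For example, if $G$ has a vertex cover of size $k\ge2$, then $\beta(G)\le 3k+1$,
and link-cut trees take $\fO(\log k)$ amortized time however large $G$ is. At the
other extreme, \emph{every} connected host of bounded degree requires
$\Omega(\log n)$ time per operation once $m\ge n$.

\paragraph{Access counts.}
A host may have a hard part that is rarely used. We therefore consider a finer
notion of optimality. An operation \emph{accesses} its vertex arguments, and the
vertex it returns, if any. For $f\colon V(G)\to\N_+$, let $\Time(X,G,f)$ be the
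worst-case total time over all initial forests in $G$ and all sequences with host
$G$ that access each vertex $v$ at most $f(v)$ times. The competitor may now also
depend on $f$, and it may preprocess the initial forest for free.

The optimum is described by \emph{weighted centroid trees}. To build an
\emph{elimination tree} on a tree, choose a root vertex, delete it, and recurse on
the remaining components. On a forest, do this for each tree. We obtain a
\emph{centroid tree} if every deletion leaves components of at most half the
current $f$-weight, which can always be arranged. For a forest $F$, let
$\cent(F,f)=\sum_v f(v)d(v)$, where $d(v)$ is the depth of $v$ in a centroid tree.
Roots have depth one, and ties are broken arbitrarily.

\begin{theorem}\label{thm:freq}
For every graph $G$ and every $f\colon V(G)\to\N_+$, both $\Time(\LC,G,f)$ and the
optimal cell-probe time are
\[ \Theta\Bigl(\max_F\ \cent(F,f)\Bigr), \]
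where $F$ ranges over the spanning forests of $G$.
\end{theorem}

When $G$ is a path, this is the entropy bound known from the static optimality of
splay trees~\cite{ST85}. Theorem~\ref{thm:freq} extends static optimality from
paths to all graphs, and from competing search trees to all competing data
structures. The hard sequences in its proof never change the forest. So an
adversary who may choose the initial forest gains only a constant factor from
being allowed to link and cut.

\paragraph{Treedepth.}
The upper bound does not really need a host. The \emph{treedepth} $\td(T)$ of a
tree $T$ is the least height of an elimination tree on $T$.

\begin{theorem}\label{thm:td}
Starting from the forest without edges, link-cut trees perform each operation in
$\fO(\td(T))$ amortized time. Here $T$ is the tree that contains the arguments,
taken after the operation for \op{link} and before it otherwise.
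\end{theorem}

A tree with $n$ vertices and diameter $D$ has treedepth at most
$1+\min\{\log n,D\}$. It can be far smaller than both terms: a spider with any
number of legs of length $\ell$ has treedepth $\fO(\log 2\ell)$.

\paragraph{Without path sums.}
The lower bounds above use \op{path-add} together with \op{path-sum}. The latter
is a standard augmentation, but it is not in the original list of
operations~\cite{ST85}. Without it, we prove optimality up to a factor of
$\fO(\log\log\beta(G))$.

\begin{theorem}\label{thm:weak}
Suppose $b=\min\{m,\beta(G)\}\ge4$. Every data structure $X$ that supports
\op{link}, \op{path-add} and \op{value} satisfies
$\Time(X,G,m)=\Omega(m\log b/\log\log b)$.
\end{theorem}

\subsection{Techniques}

\paragraph{Ignoring all but three children.}
The classical analysis of link-cut trees defines the size of a node as the total
weight below it. This overcharges at vertices of high degree. We count only the
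three largest subtrees that hang from a node by dashed edges. Every size is then
the weight of a subtree of maximum degree five. The difficulty is that splices,
which leave the classical potential unchanged, can now raise it. We show that the
rise is at most $\log\frac32$ per splice. The splay that follows releases one unit
per splice, which is enough.

\paragraph{Disjoint subtrees give rank.}
The lower bounds use the information transfer method~\cite{PD06}. The effect of
$\op{path-add}(u,\Delta)$ on $\op{path-sum}(v)$ is $\Delta$ times the number of
vertices common to the two root paths. Suppose that $k$ disjoint subtrees each
contain an update and a later query. We show that the matrix of these coefficients
has rank $\Omega(k)$, whatever the shape of the forest. The components of a
centroid tree supply such subtrees at every time scale.

\paragraph{One hard spanning forest.}
These two ingredients prove Theorem~\ref{thm:main}, and they prove
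Theorem~\ref{thm:freq} when the host is a forest. On a general host, the upper
bound has to cover all bounded-degree subtrees of $G$ at once, while the lower
bound uses one forest. The choice of that forest matters. On $K_{k,n}$ with
$n\ge k^2$ and unit counts, breadth-first and depth-first trees have centroid cost
$\fO(n)$, but the best spanning tree has cost $\Theta(n\log 2k)$. We grow a
subcubic tree from separating paths, heaviest component first, attach the
remaining components to it as evenly as possible, and recurse. The growth rule
ensures that heavy components have few neighbors. This lets us turn the result
into weights that are valid for all of $G$.

\subsection{Conclusions}

A classical fully-dynamic data structure is optimal on every host and for all
positive access counts, against arbitrary cell-probe competitors. Two questions
remain open. First, we do not know the exact complexity when \op{path-sum} is
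dropped but \op{path-min} is kept. The gap left by Theorem~\ref{thm:weak} already
appears when the host is a complete binary tree. Second, our adversary chooses the
order of the operations. We make no claim of optimality for each fixed sequence,
which would be an analogue of the dynamic optimality conjecture~\cite{ST85}.

\paragraph{Organization of this paper.}
Section~\ref{sec:pre} fixes the model and defines the two quantities in which our
bounds are expressed. Section~\ref{sec:lb} proves the lower bound for a fixed
forest. Section~\ref{sec:ub} analyzes link-cut trees and proves
Theorems~\ref{thm:main} and~\ref{thm:td}. Sections~\ref{sec:freq}
and~\ref{sec:weak} prove Theorems~\ref{thm:freq} and~\ref{thm:weak}.

\subsection{Related work}

\paragraph{Dynamic forests.}
Top trees~\cite{AHLT05} support a wide range of queries in $\fO(\log n)$ time. The
UFO trees of De Man, Sharma, Gowda and Dhulipala~\cite{DSGD26} achieve
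$\fO(\min\{\log n,D\})$ time for updates and path queries on trees of diameter
$D$. Theorem~\ref{thm:td} strengthens this in the sequential amortized setting.
Additions and sums along paths of a fixed tree are also the basic step of the
Laplacian solver of Kelner, Orecchia, Sidford and Zhu~\cite{KOSZ13}.

\paragraph{Cell-probe lower bounds.}
The logarithmic bounds of~\cite{PD06} for partial sums and dynamic connectivity,
and the $\Omega(\log n/\log\log n)$ bound for marked ancestors~\cite{AHR98}, are
proved on specially chosen graphs. Our encoding argument
(Lemma~\ref{lem:transfer}) and the summation over a hierarchy of time intervals
are those of~\cite{PD06}. What we add are hard instances for arbitrary hosts.

\paragraph{Elimination trees.}
Bose et al.~\cite{BCIKL20} studied elimination trees as self-adjusting search
trees. Berendsohn and Kozma~\cite{BK22} gave a generalization of splay trees that
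is statically optimal within that model, for a fixed underlying tree. Centroid
trees are within a factor of two of the best static elimination
tree~\cite{BGKK23}. Czerwi\'nski, Nadara and Pilipczuk~\cite{CNP21} showed that a
tree of treedepth $d$ has a subcubic subtree of treedepth $\Omega(d)$. Hence
$\log(2\beta(G))$ is, up to a constant factor, the largest treedepth of a tree in
$G$. Our proofs do not depend on these results.

\section{Preliminaries}\label{sec:pre}

Logarithms are binary. We identify a subgraph with its vertex set where this is
harmless. For a function $g$ on vertices, we write $g(S)=\sum_{v\in S}g(v)$, and
$|f|$ is the sum of all access counts. A \emph{subtree} of a graph is any subgraph
that is a tree. In a rooted forest, the \emph{top} of a subtree is its vertex
closest to the root.

\paragraph{Machine model.}
Words have $\omega\ge2$ bits, enough to hold $n$ and the number of operations. The
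arguments $\Delta$ are $\omega$-bit integers, so all values and sums fit in
$\fO(1)$ words. Upper bounds hold on a word RAM with zero-initialized memory.
Lower bounds hold in the \emph{cell-probe model}. There, all state kept between
operations lies in $2^\omega$ cells of $\omega$ bits. An operation costs one unit,
plus one unit per \emph{probe}, that is, per read or write of a cell.

\subsection{Thin subtrees and halving families}

Call a tree \emph{thin} if its maximum degree is at most five.

\begin{lemma}\label{lem:sqrt}
A thin tree on $b$ vertices has a subcubic subtree on at least $\sqrt b$ vertices.
Hence every thin subtree of $G$ has at most $\beta(G)^2$ vertices.
\end{lemma}
\begin{proof}
Root the tree at a leaf, so that every vertex has at most four children. At each
vertex keep only the two largest child subtrees. Suppose their sizes are
$x\ge y\ge0$. The subtree of the vertex has at most $1+x+3y$ vertices. By
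induction we keep at least $1+\sqrt x+\sqrt y$ of them, and
$(1+\sqrt x+\sqrt y)^2\ge1+x+y+2\sqrt{xy}\ge1+x+3y$.
\end{proof}

Our upper bound is expressed by the following quantity. It is a scaled entropy of
a convex corner in the sense of Csisz\'ar et al.~\cite{CKLMS90}.

\begin{definition}
A function $w\colon V(G)\to\mathbb R_{>0}$ is \emph{feasible} for $G$ if
$w(R)\le1$ for every thin subtree $R$ of $G$. The \emph{thin entropy} of $(G,f)$ is
\[ H(G,f)=\min_{w\text{ feasible}}\ \sum_{v\in V(G)} f(v)\log\frac1{w(v)}. \]
\end{definition}

The minimum exists by compactness. We will use Gibbs' inequality in the following
form. If $\ell_i,A_i>0$, $M=\sum_i\ell_i$ and $W\ge\sum_iA_i$, then
\begin{equation}\label{eq:gibbs}
\sum_i\ell_i\log\frac W{A_i}\ \ge\ \sum_i\ell_i\log\frac M{\ell_i}.
\end{equation}
Our lower bound is expressed by a second quantity.

\begin{definition}
A family $\mathcal C$ of subtrees of a forest $F$ is \emph{halving} if any two
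distinct members are either disjoint, or satisfy $C'\subset C$ and
$f(C')\le f(C)/2$. Let $P(F,f)$ be the maximum of $\sum_{C\in\mathcal C}f(C)$ over
all halving families.
\end{definition}

In a halving family, the members with $f(C)\in[x,2x)$ are pairwise disjoint, for
every $x>0$. The components that occur in the construction of a centroid tree form
a halving family, and each vertex $v$ lies in $d(v)$ of them. Thus
\begin{equation}\label{eq:centP}
|f|\le\cent(F,f)\le P(F,f).
\end{equation}

\begin{lemma}\label{lem:kraft}
Fix an elimination tree on a forest $F$. Every thin subtree of $F$ has at most
$5^{i-1}$ vertices of depth $i$. Consequently
$H(F,f)\le(\log10)\cdot\cent(F,f)$.
\end{lemma}
\begin{proof}
Let $R$ be a thin subtree. It meets one component at depth one. If it meets a
component $C$ at depth $i$, then $R\cap C$ is a thin tree. Deleting the vertex
chosen in $C$ leaves at most five parts of that tree. So $R$ meets at most
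$5^{i-1}$ components at depth $i$, and each contains one vertex of depth $i$. It
follows that $w(v)=10^{-d(v)}$ is feasible. Apply this to a centroid tree.
\end{proof}

\subsection{Link-cut trees}\label{sec:lct}

We recall the data structure of~\cite{ST85}. The forest is partitioned into
downward \emph{solid paths}. Each is stored in a binary tree, its \emph{solid
tree}, with the top of the path leftmost. If the top of a path has parent $u$ in
the forest, then the root of its solid tree is a \emph{dashed child} of $u$. A node
can have any number of dashed children. They point to it, but it does not point to
them.

Each node stores the number of nodes, the sum and the minimum of its solid
subtree, together with a pending addition and a pending reversal. As usual, these
fields cost constant time per node visited or pointer changed, and we ignore them
from now on.

The basic procedure is $\op{expose}(x)$. Let $x_0=x$, and let $x_{i+1}$ be the
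node from which the solid tree of $x_i$ hangs. The sequence ends with a node $x_k$
of the topmost solid tree.
\begin{enumerate}\itemsep0pt
\item For $i=0,\dots,k$, splay $x_i$ to the root of its solid tree.
\item For $i=1,\dots,k$, \emph{splice}: make $x_{i-1}$ the right child of $x_i$,
and make the former right child of $x_i$, if any, a dashed child.
\item Splay $x$, which now has depth $k$ in the topmost solid tree.
\item Make the right child of $x$, if any, a dashed child.
\end{enumerate}
Interleaving steps 1 and 2, as many implementations do, performs the same
rotations. In the end the solid tree of $x$ has root $x$ and holds exactly the root
path of $x$.

Every operation first exposes its vertex arguments. Then $\op{link}(v,u)$ makes
$v$ a dashed child of $u$, $\op{cut}(v)$ removes the left child of $v$, and
$\op{evert}(v)$ reverses the solid tree of $v$. The operations \op{value},
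\op{path-add} and \op{path-sum} use only the fields of $v$. Finally, \op{root} and
\op{path-min} descend in the solid tree to their answer and expose it. The cost of
the descent is dominated by the cost of that \op{expose}.

We need one fact about splaying.

\begin{lemma}[{Sleator and Tarjan~\cite[proof of Lemma~1]{ST85}}]\label{lem:splay}
Give the nodes of a binary tree positive weights, and let $s(v)$ be the total
weight of the subtree of $v$. Let $t$ be the root, and let $x$ be at distance $d$
from $t$. Splaying $x$ changes $\sum_v\log s(v)$ by at most
\[ 3\log\frac{s(t)}{s(x)}-2\lfloor d/2\rfloor . \]
\end{lemma}

This is the sum of their estimates for single steps. If a step raises $\log s(x)$
by $\delta$, then it raises the sum by at most $3\delta-2$ if it is a double
rotation, and by at most $\delta$ if it is the final single rotation.

\section{A lower bound for a fixed forest}\label{sec:lb}

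Throughout this section, $F$ is a rooted forest that does not change. A
\emph{schedule} is an operation sequence in which everything is fixed except the
arguments $\Delta$. We choose these independently and uniformly from
$\{0,\dots,2^\omega-1\}$. By fixing the random bits of the data structure, we may
assume that it is deterministic. Its initial memory is arbitrary, and it may know
the schedule.

\subsection{Information transfer}

Let $I$ and $J$ be intervals of a schedule such that $J$ begins where $I$ ends.
Every answer to a \op{path-sum} or \op{value} query in $J$ is an affine function of
the arguments $\Delta$ in $I$. Let $A(I,J)$ be the matrix of coefficients. Let
$N(I,J)$ be the number of probes made during $J$ to cells whose most recent write
was during $I$.

\begin{lemma}[after~\cite{PD06}]\label{lem:transfer}
$\mathbb E[N(I,J)]\ge\frac15\rank A(I,J)$, where the rank is over $\mathbb Q$.
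\end{lemma}
\begin{proof}
Let the rank be $r\ge1$. Choose $r$ updates in $I$ whose coefficient vectors are
linearly independent, and condition on all other arguments. The answers in $J$ then
determine the $r$ chosen arguments, which have entropy $r\omega$.

List the address and the old content of the cell for every probe counted by
$N(I,J)$. With a marker bit before each entry and one at the end, this is a
prefix-free code of length $(2\omega+1)N(I,J)+1$. A decoder can simulate everything
before $I$, skip $I$, and simulate $J$. For each read, it uses its own copy if the
cell was already written during $J$. Otherwise it uses the list if the cell is
listed, and the memory from before $I$ if not. It thus recovers the answers in $J$.
Hence $\mathbb E[N(I,J)]\ge(r\omega-1)/(2\omega+1)\ge r/5$.
\end{proof}

\subsection{The rank of root path intersections}

Let $\mathbf a_v\in\{0,1\}^{V(F)}$ be the indicator vector of the root path of $v$.
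The coefficient of $\op{path-add}(u,\cdot)$ in a later $\op{path-sum}(v)$ is
$\langle\mathbf a_u,\mathbf a_v\rangle$.

\begin{lemma}\label{lem:rank}
Let $C_1,\dots,C_k$ be disjoint subtrees of $F$, and let $u_i,v_i\in C_i$. Then the
matrix $A=(\langle\mathbf a_{u_i},\mathbf a_{v_j}\rangle)_{i,j}$ has rank at least
$k/12$.
\end{lemma}
\begin{proof}
Call the subtrees \emph{pieces}, and let $r_i$ be the top of $C_i$. The
\emph{parent} of $C_i$ is the first other piece met when walking up from $r_i$, if
there is one. This defines a forest on the pieces. Let $\lambda$ be its number of
leaves.

\emph{Leaves.} We first show $\rank A\ge\lambda$. Among the tops of the leaf pieces,
none is an ancestor of another. For two distinct leaf pieces we therefore have
$\langle\mathbf a_{u_i},\mathbf a_{v_j}\rangle=\langle\mathbf a_{r_i},\mathbf a_{r_j}\rangle$,
while
$\langle\mathbf a_{u_i},\mathbf a_{v_i}\rangle\ge\langle\mathbf a_{r_i},\mathbf a_{r_i}\rangle$.
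The corresponding submatrix of $A$ is the Gram matrix of the vectors
$\mathbf a_{r_i}$ plus a nonnegative diagonal matrix. These vectors are linearly
independent, since only $\mathbf a_{r_i}$ is nonzero at $r_i$. So the submatrix is
positive definite.

\emph{Chains.} Fewer than $\lambda$ pieces have two or more children. So at least
$k-2\lambda$ pieces have exactly one child. They form at most $2\lambda$ maximal
chains, because each chain ends directly above a different piece that does not have
exactly one child. Cut each chain into groups of four consecutive pieces,
discarding at most three. This gives at least $(k-8\lambda)/4$ groups.

Consider one group, and renumber its pieces $C_1,C_2,C_3,C_4$ from top to bottom.
Put
\[ \mathbf x=\mathbf a_{u_3}-\mathbf a_{u_1},\qquad
   \mathbf y=\mathbf a_{v_4}-\mathbf a_{v_2}. \]
The root path $Q$ of $v_4$ contains the tops of all four pieces. Hence the root
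paths of $u_1$, $v_2$ and $u_3$ join $Q$ at vertices $z_1\in C_1$, $z_2\in C_2$ and
$z_3\in C_3$. Outside $Q$, the vector $\mathbf x$ is supported in $C_1\cup C_3$ and
$\mathbf y$ is supported in $C_2$. On $Q$, the vector $\mathbf x$ is the indicator
of the segment $(z_1,z_3]$ and $\mathbf y$ is the indicator of $(z_2,v_4]$. Thus
$\langle\mathbf x,\mathbf y\rangle=|(z_2,z_3]|>0$.

Both vectors are supported in the four pieces and the parts of $Q$ between them.
These regions are disjoint for different groups: a vertex between two consecutive
pieces lies in no piece, and the first piece above it identifies the group. So
differences of rows and of columns of $A$ yield a diagonal matrix with one nonzero
entry per group.

Altogether, $\rank A\ge\max\{\lambda,(k-8\lambda)/4\}\ge k/12$.
\end{proof}

\subsection{The hard sequence}

\begin{theorem}\label{thm:lb}
For every rooted forest $F$ and every $f\colon V(F)\to\N_+$, there is a
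distribution over sequences of \op{path-add} and \op{path-sum} operations, each
accessing every $v$ exactly $f(v)$ times, on which every data structure needs
expected time $\Omega(P(F,f))$.
\end{theorem}
\begin{proof}
Create $f(v)$ operations at each vertex $v$. Independently, make each of them a
\op{path-add} or a \op{path-sum} with equal probability, and give it a uniform time
in $[0,1)$. Execute them in order of time.

Let $\mathcal C$ be a halving family that attains $P(F,f)$. Let $\mathcal C_j$
consist of its members with $2^j\le f(C)<2^{j+1}$. These are pairwise disjoint.

Fix $j\ge1$ and one of the $2^j$ dyadic intervals of length $2^{-j}$. Let $I$ and
$J$ be the operations in its first and second half. For $C\in\mathcal C_j$, select
in advance two disjoint sets of $2^{j-1}$ operations at vertices of $C$. The first
set contains a \op{path-add} in $I$ with probability
\[ 1-(1-2^{-j-2})^{2^{j-1}}\ge1-e^{-1/8}>\tfrac19. \]
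Independently, the second set contains a \op{path-sum} in $J$ with the same
probability. Apply Lemma~\ref{lem:rank} to those $C$ for which both events occur,
and then apply Lemma~\ref{lem:transfer}. Averaging over the schedule gives
\[ \mathbb E[N(I,J)]\ge\frac{|\mathcal C_j|}{81\cdot12\cdot5}. \]

Each probe is counted for at most one dyadic interval, namely the smallest one that
contains both the probe and the preceding write to its cell. The expected number of
probes is therefore
\[ \Omega\Bigl(\sum_{j\ge1}2^j|\mathcal C_j|\Bigr)
  =\Omega\Bigl(\sum_{C\in\mathcal C\setminus\mathcal C_0}f(C)\Bigr). \]
The members of $\mathcal C_0$ have total weight at most $|f|$. This is covered by
the unit cost of the $|f|$ operations.
\end{proof}

\section{The running time of link-cut trees}\label{sec:ub}

Fix arbitrary positive weights $w(v)$. They appear only in the analysis. For a set
$D$ of nodes, let $\topthree(D)$ be the sum of the three largest sizes in $D$, or of
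all sizes if $|D|<3$. Define the \emph{size} of a node recursively by
\[ s(v)=w(v)+s(\mathrm{left}(v))+s(\mathrm{right}(v))+\topthree(D_v), \]
where $D_v$ is the set of dashed children of $v$ and a missing child has size zero.
The potential is
\[ \Phi=\sum_v\log\frac{s(v)}{w(v)}\ \ge\ 0. \]
For a tree $T$ of the current forest, let $W(T)$ be the largest weight of a thin
subtree of $T$.

\begin{lemma}\label{lem:size}
Every $v\in T$ satisfies $w(v)\le s(v)\le W(T)$.
\end{lemma}
\begin{proof}
The first inequality is immediate. For the second it suffices to treat the root $t$
of a solid tree. We claim that $s(t)$ is the weight of a thin subtree of $T$ that
has the same top as the solid path of $t$, and in which this top has degree at most
four. Take the solid path. At each of its vertices, attach the subtrees given by
induction for the at most three dashed children counted in its size. The resulting
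tree has weight $s(t)$. The top of the path has degree at most $1+3$, its other
vertices at most $2+3$, and the attached tops at most $4+1$.
\end{proof}

\subsection{An access lemma}

\begin{lemma}\label{lem:expose}
There is an absolute constant $c$ such that, for $x\in T$, the time of
$\op{expose}(x)$ plus $c$ times the change in $\Phi$ is $\fO(1+\log(W(T)/w(x)))$.
\end{lemma}
\begin{proof}
Write $\Lambda=\log(W(T)/w(x))$. Let $x_0,\dots,x_k$ be as in
Section~\ref{sec:lct}. Let $d_i$ be the distance of $x_i$ from the root of its solid
tree, let $\sigma_i$ be the size of that root, and put
$\rho=\sum_i2\lfloor d_i/2\rfloor$. The running time is $\fO(\rho+k+1)$.

\emph{Step 1.} Within a solid tree, sizes are ordinary subtree sums of the numbers
$w(v)+\topthree(D_v)$. Rotations change neither these numbers nor the size of the
root, so they affect no size outside the solid tree. Thus Lemma~\ref{lem:splay}
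applies. Just before $x_i$ is splayed, its size is at least $\sigma_{i-1}$ if
$i\ge1$, and at least $w(x)$ if $i=0$. The logarithms telescope, and $\Phi$ changes
by at most $3\Lambda-\rho$.

\emph{Step 2.} Now $s(x_i)=\sigma_i$ for all $i$, and $x_{i-1}\in D_{x_i}$. The
splices change only the sizes of $x_1,\dots,x_k$. Let $\sigma_i'$ be the size of
$x_i$ after all splices, so that $\sigma_0'=\sigma_0$.

Fix $i\ge1$. Let $g_1\ge g_2\ge g_3$ be the three largest sizes in
$D_{x_i}\setminus\{x_{i-1}\}$ before the splices, padded with zeros, and put
$e_i=\min\{\sigma_{i-1},g_3\}$. Before the splices,
\[ \topthree(D_{x_i})=g_1+g_2+\max\{\sigma_{i-1},g_3\}
   =g_1+g_2+g_3+\sigma_{i-1}-e_i. \]
The middle expression shows that
\begin{equation}\label{eq:grow}
\sigma_i\ge\sigma_{i-1}+2e_i.
\end{equation}
Let $r$ be the size of the former right child of $x_i$. Before the splices, the
right child and the dashed children together contribute
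$r+g_1+g_2+g_3+\sigma_{i-1}-e_i$ to the size of $x_i$. Afterwards the right child
contributes $\sigma'_{i-1}$, and the dashed children contribute at most
$r+g_1+g_2+g_3$. Hence
\[ \sigma_i'-\sigma_i\le(\sigma_{i-1}'-\sigma_{i-1})+e_i. \]
Summing and using~\eqref{eq:grow}, we get
\[ \sigma_i'-\sigma_i\le e_1+\dots+e_i\le\tfrac12(\sigma_i-\sigma_0). \]
So $\sigma_i'\le\frac32\sigma_i$ for every $i$, and $\Phi$ rises by at most
$k\log\frac32\le0.6k$.

\emph{Steps 3 and 4.} By Lemmas~\ref{lem:splay} and~\ref{lem:size}, step 3 changes
$\Phi$ by at most $3\Lambda-(k-1)$. Step 4 affects only $s(x)$ and cannot increase
it.

In total, $\Phi$ changes by at most $6\Lambda+1-\rho-0.4k$. The lemma follows for
large enough $c$.
\end{proof}

\begin{theorem}\label{thm:access}
With potential $c\Phi$, the amortized time of every operation is
\[ \fO\Bigl(1+\sum_{v\text{ accessed}}\log\frac{W(T)}{w(v)}\Bigr), \]
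where $T$ is as in Theorem~\ref{thm:td}.
\end{theorem}
\begin{proof}
An operation exposes exactly the vertices it accesses, and these calls dominate its
time. It remains to check the other changes of $\Phi$. In $\op{link}(v,u)$, the node
$u$ has just been exposed, so only $s(u)$ changes. By Lemma~\ref{lem:size}, $\Phi$
rises by at most $\log(W(T)/w(u))$. In $\op{cut}(v)$, only $s(v)$ changes, and it
decreases. Sizes are symmetric in left and right, so \op{evert} preserves them. They
do not depend on values.
\end{proof}

\begin{corollary}\label{cor:ub}
$\Time(\LC,G,f)=\fO(|f|+H(G,f))$ for all $G$ and $f\colon V(G)\to\N_+$.
\end{corollary}
\begin{proof}
Use weights that attain $H(G,f)$. Then $W(T)\le1$ at all times. Represent the
initial forest with one solid path per vertex, which takes $\fO(n)\le\fO(|f|)$ time.
The initial potential is at most $\sum_v\log(1/w(v))\le H(G,f)$, because $f\ge1$.
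Now sum Theorem~\ref{thm:access} over the at most $|f|$ operations.
\end{proof}

\subsection{Universal optimality}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
Take $w\equiv1$. The initial potential is zero, and $W(T)\le5^{\td(T)}$ by
Lemma~\ref{lem:kraft}. Apply Theorem~\ref{thm:access}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the upper bound, again take $w\equiv1$. No tree has more than $m+1$ vertices, so
$W(T)\le\min\{m+1,\beta(G)^2\}$ by Lemma~\ref{lem:sqrt}. Apply
Theorem~\ref{thm:access}.

A lower bound of $m$ is trivial, so let $m\ge2$. Put
$b=\min\{\beta(G),\lfloor m/2\rfloor\}$. By pruning leaves we find a subcubic
subtree $T$ of $G$ with exactly $b$ vertices. Build it with $b-1$ links. Let $f$
take the constant value $\lfloor m/(2b)\rfloor\ge1$ on $T$, so that
$m/4\le|f|\le m/2$. Since $T$ is itself thin, \eqref{eq:gibbs} gives
$H(T,f)\ge|f|\log b$. By Lemma~\ref{lem:kraft} and~\eqref{eq:centP}, we have
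$P(T,f)=\Omega(m\log b)$. Run the sequence of Theorem~\ref{thm:lb}, and pad it to
length $m$ with queries.
\end{proof}

\section{Universal optimality for given access counts}\label{sec:freq}

Corollary~\ref{cor:ub} and Theorem~\ref{thm:lb} leave a purely combinatorial gap,
which the following theorem closes.

\begin{theorem}\label{thm:span}
Every graph $G$ with counts $f\colon V(G)\to\N_+$ has a spanning forest $F$ such
that $H(G,f)\le12\,P(F,f)$.
\end{theorem}

Both sides are additive over connected components, so we assume that $G$ is
connected. In this section, the weight of a vertex set is its total count.

\subsection{Constructing the spanning tree}

We begin with a folklore observation.

\begin{lemma}\label{lem:path}
Let $D$ be a connected graph and $y\in D$. There is a path starting at $y$ whose
deletion leaves only components of weight at most $f(D)/2$.
\end{lemma}
\begin{proof}
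Start with the path $(y)$. While there is a component $K$ of weight more than
$f(D)/2$, we maintain that it is adjacent to the last vertex of the path. Extend the
path to a vertex $v\in K$. Any component that is still too heavy is a component of
$K-v$, and is therefore adjacent to $v$.
\end{proof}

We call such a path \emph{separating}. The following recursive procedure receives a
connected induced subgraph $C$ of $G$ and a vertex $y\in C$. It returns a spanning
tree $F_C$ of $C$. Write $M=f(C)$. For $D\subseteq C$, let $\Gamma(D)$ be the set of
neighbors of $D$ in $C\setminus D$.

\paragraph{Growing a subcubic tree.}
Let $S$ be a separating path of $C$ that starts at $y$, and mark all components of
$C-S$ as \emph{open}. While there is an open component, take a heaviest one, $D$.
\begin{itemize}\itemsep0pt
\item If some $z\in\Gamma(D)$ has degree at most two in $S$, then \emph{split} $D$.
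That is, add to $S$ an edge from $z$ to a vertex $y'\in D$, and a separating path of
$D$ that starts at $y'$. Replace $D$ by the components that remain of it, and mark
them as open.
\item Otherwise mark $D$ as \emph{closed}.
\end{itemize}
In the end $S$ is a subcubic tree containing $y$, and the components of $C-S$ are
exactly the closed ones.

\begin{lemma}\label{lem:few}
Every closed component $D$ satisfies $f(D)\le M/2$ and $|\Gamma(D)|\le2M/f(D)$.
\end{lemma}
\begin{proof}
The first bound holds because the initial path is separating. When $D$ is closed,
all vertices of $\Gamma(D)$ have degree three in $S$. Each split creates at most one
vertex of degree three, so it suffices to count the earlier splits.

Components are processed in order of nonincreasing weight. Hence all components
split so far have weight at least $f(D)$. Two of them are disjoint, or one lies in
the other and has at most half its weight. So those with weight in
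$[2^if(D),2^{i+1}f(D))$ are disjoint, and there are at most $M/(2^if(D))$ of them.
Sum over $i\ge0$.
\end{proof}

\paragraph{Attaching the components.}
From now on, $D$ ranges over the closed components. Assign to each $D$ a vertex
$a(D)\in\Gamma(D)$, and define the \emph{load} of $z\in S$ as
\[ \ell(z)=f(z)+\sum_{D:\,a(D)=z}f(D). \]
The loads sum to $M$. Choose the assignment that minimizes $\sum_z\ell(z)^2$.
Reassigning $D$ to another neighbor $z$ changes this sum by
$2f(D)\bigl(\ell(z)+f(D)-\ell(a(D))\bigr)$. Hence
\begin{equation}\label{eq:balance}
\ell(a(D))\le\ell(z)+f(D)\qquad\text{for all }z\in\Gamma(D).
\end{equation}
For each $D$, choose a neighbor $y_D\in D$ of $a(D)$ and recurse on $(D,y_D)$. The
tree $F_C$ consists of $S$, the trees $F_D$, and the edges $a(D)y_D$.

\subsection{Analysis}

We compare both sides of Theorem~\ref{thm:span} with the quantities
\[ E(C)=\sum_{z\in S}\ell(z)\log\frac M{\ell(z)}+\sum_DE(D),\qquad
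   U(C)=M+\sum_DU(D). \]

\begin{lemma}\label{lem:Hupper}
$H(C,f)\le2E(C)+5U(C)$.
\end{lemma}
\begin{proof}
We use induction over the recursion. Put $p(z)=\ell(z)/M$, $q(D)=f(D)/M$ and
$\theta(D)=p(a(D))^2$. Let $w_D$ be feasible weights that attain $H(D,f)$. Define
\[ w(z)=p(z)\quad(z\in S),\qquad w(v)=\theta(D)\,w_D(v)\quad(v\in D). \]
We claim that $w/32$ is feasible for $C$. For $z\in S$, let
\[ b(z)=2p(z)+2\sum_{D:\,z\in\Gamma(D)}q(D)^2. \]
By~\eqref{eq:balance}, every $z\in\Gamma(D)$ satisfies
\[ \theta(D)\le(p(z)+q(D))^2\le2p(z)^2+2q(D)^2\le b(z). \]
By Lemma~\ref{lem:few},
\[ \sum_{z\in S}b(z)=2+2\sum_D|\Gamma(D)|\,q(D)^2\le2+4\sum_Dq(D)\le6. \]

Let $R$ be a thin subtree of $C$. If $R$ avoids $S$, then it lies in one component
$D$, and $w(R)\le1$. Otherwise, each component of $R-V(S)$ is a thin subtree of some
$D$, and an edge of $R$ joins it to some $z\in\Gamma(D)$. Its $w$-weight is at most
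$\theta(D)\le b(z)$. Each $z$ is used in this way at most five times. Therefore
$w(R)\le w(S)+5\sum_zb(z)\le31$, which proves the claim.

It follows that
\begin{align*}
H(C,f)&\le5M+\sum_{z\in S}f(z)\log\frac1{p(z)}
   +\sum_D\Bigl(2f(D)\log\frac1{p(a(D))}+H(D,f)\Bigr)\\
&\le5M+2\sum_{z\in S}\ell(z)\log\frac M{\ell(z)}+\sum_DH(D,f).
\end{align*}
Now apply the induction hypothesis to each $D$.
\end{proof}

\begin{lemma}\label{lem:Hlower}
$E(C)\le H(F_C,f)$ and $U(C)\le P(F_C,f)$.
\end{lemma}
\begin{proof}
The tree $F_C$ and the trees returned by all recursive calls form a halving family
in $F_C$, by Lemma~\ref{lem:few}. Its total weight is $U(C)$. This gives the second
inequality.

For the first, fix positive weights $w$. For a call $(C,y)$, let $W_C$ be the largest
$w$-weight of a thin subtree of $F_C$ that contains $y$ and in which $y$ has degree
at most four. We prove by induction that
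\begin{equation}\label{eq:ind}
\sum_{v\in C}f(v)\log\frac{W_C}{w(v)}\ge E(C).
\end{equation}
This suffices, since $W_C\le1$ when $w$ is feasible for $F_C$.

For $z\in S$, let $A_z=w(z)+\max\{W_D:a(D)=z\}$, where an empty maximum is zero.
Start from $S$, and attach at each $z$ a subtree attaining this maximum, using the
edge $zy_D$. Vertices of $S$ get degree at most four, and all others at most five.
Hence $W_C\ge\sum_zA_z$. The left side of~\eqref{eq:ind} equals
\[ \sum_{z\in S}f(z)\log\frac{W_C}{w(z)}+\sum_Df(D)\log\frac{W_C}{W_D}
   +\sum_D\sum_{v\in D}f(v)\log\frac{W_D}{w(v)}. \]
We have $w(z)\le A_z$ and $W_D\le A_{a(D)}$. Together with the induction hypothesis,
this bounds the expression from below by
\[ \sum_{z\in S}\ell(z)\log\frac{W_C}{A_z}+\sum_DE(D), \]
which is at least $E(C)$ by~\eqref{eq:gibbs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:span}]
Run the procedure on $G$ with any start vertex, and let $F=F_G$. By
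Lemmas~\ref{lem:Hupper}, \ref{lem:Hlower} and~\ref{lem:kraft}, and
by~\eqref{eq:centP},
\[ H(G,f)\le2H(F,f)+5P(F,f)\le(2\log10+5)\,P(F,f)\le12\,P(F,f).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freq}]
Let $F^*$ be the forest of Theorem~\ref{thm:span}, and let $X$ be any data
structure. The adversary may choose $F^*$ as the initial forest. By
Corollary~\ref{cor:ub}, Theorem~\ref{thm:span}, \eqref{eq:centP} and
Theorem~\ref{thm:lb},
\[ \Time(\LC,G,f)=\fO(|f|+H(G,f))=\fO(P(F^*,f))=\fO(\Time(X,G,f)). \]
So link-cut trees are optimal, and the optimal time is $\Theta(P(F^*,f))$.

It remains to express this by centroid trees. For every spanning forest $F$,
Theorem~\ref{thm:lb} and~\eqref{eq:centP} give $\Time(X,G,f)=\Omega(\cent(F,f))$.
Conversely, take $F^*$ itself as the host. Then Theorem~\ref{thm:lb},
Corollary~\ref{cor:ub} and Lemma~\ref{lem:kraft} give
\[ P(F^*,f)=\fO(\Time(\LC,F^*,f))=\fO(|f|+H(F^*,f))=\fO(\cent(F^*,f)).\qedhere \]
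\end{proof}

\section{Dynamic trees without path sums}\label{sec:weak}

A \op{value} query reveals less than a \op{path-sum} query, and we use each one at a
single time scale only. To leave room for the queries of all scales, we space the
scales further apart.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
We may redefine $b=\min\{\beta(G),\lfloor m/3\rfloor\}$ and assume $b\ge16$. Put
$B=\lceil\log b\rceil$ and $L=\lfloor\log b/\log B\rfloor$. Then $L\le B$ and
$B^L\le b$. Build a subcubic subtree $T$ of $G$ on $b$ vertices, rooted at a leaf, so
that every vertex has at most two children.

\emph{Pieces.} For $0\le j<L$, let $s_j=\lceil b/B^j\rceil$. In a copy of $T$,
repeatedly take a lowest vertex whose remaining subtree has at least $s_j$ vertices,
and remove that subtree. This yields $k_j\ge1$ disjoint \emph{$j$-pieces}, with sizes
in $[s_j,2s_j)$, and leaves fewer than $s_j$ vertices. From $k_js_j\le b\le3k_js_j$
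we get $B^j/6\le k_j\le B^j$.

\emph{The sequence.} A \emph{round} has $B^L$ \op{path-add} operations at independent
uniform vertices of $T$. For each $j<L$, after every $B^{j+1}$ additions we query the
\op{value} of the top of every $j$-piece. A round thus has at most $LB^{L-1}\le B^L$
queries. We perform $\lfloor(m-b)/(2B^L)\rfloor\ge1$ rounds. In total there are at
most $m$ operations, and at least $m/6$ of them are additions.

\emph{Counting probes.} Divide each round into \emph{$j$-blocks} of $B^j$ consecutive
additions. A query belongs to the block of the addition before it. Let $I$ be a
$j$-block that is not the last one in its $(j+1)$-block, and let $J$ be the part of
that $(j+1)$-block after $I$. Then $J$ queries the tops of all $j$-pieces.

Each $j$-piece receives an addition in $I$ with probability at least $1-1/e>1/2$.
Choose one addition in each piece that does. It affects the top of its own piece, and
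it affects the top of another piece only if that top is a proper ancestor of its own.
Ordering the pieces by the depth of their tops gives a triangular submatrix of
$A(I,J)$ with unit diagonal. By Lemma~\ref{lem:transfer},
\[ \mathbb E[N(I,J)]\ge k_j/10\ge B^j/60. \]
At least half of all $j$-blocks qualify as $I$, so each $j$ contributes $\Omega(m)$.
No probe is counted twice, because $I$ must be the largest block that contains the
preceding write but not the probe. The total is $\Omega(mL)$.
\end{proof}

\paragraph{Remark.}
The factor $\log\log b$ cannot be removed by using only \op{path-add} and \op{value}
on a fixed tree. Consider a complete binary tree of height $h\ge2$, and put
$t=\lceil\frac12\log h\rceil$. Store at each vertex the total of the additions called
at that vertex. On every $t$-th level, also store the total over the whole subtree.
Then \op{path-add} takes $\fO(h/t)=\fO(h/\log h)$ time, and \op{value} takes
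$\fO(2^t)=\fO(\sqrt h)$ time.

\end{document}
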